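\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{rema}[theo]{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cB{\mathcal B}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\title[Exact decay of fractional solitary waves]{Exact decay and complete asymptotics of solitary waves of fractional Korteweg-de Vries type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the solutions of
\[
|D|^\alpha u+u-|u|^{p-1}u=0,\qquad \alpha\in(0,2),\quad p>1,
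\]
which vanish at infinity, with no assumption on their sign. On the line, every non-trivial solution is equivalent to $a_1|x|^{-1-\alpha}$ with $a_1\neq0$. It has an asymptotic expansion to every order, which can be differentiated any number of times, and its zeros are simple and even in number. In dimension $n$, the exact rate of decay is $|x|^{-n-\alpha-m}$ for a finite integer $m$. We also prove that sign-changing solutions exist on the line, for every $\alpha<1$ and suitable $p$, so that the ground state is not always the only bound state. The main tools are a Taylor estimate for the kernel which is uniform in the order, and a maximum principle for a weighted Hamiltonian in the half-plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

This article concerns the behaviour at infinity of the solutions of
\begin{equation}\label{eq:main}
|D|^\alpha u+u-f(u)=0,\qquad u:\R^n\to\R,\qquad f(u)=|u|^{p-1}u,
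\end{equation}
where $0<\alpha<2$, $p>1$, and $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. For $n=1$, a solution $Q$ gives the solitary wave $Q(x-t)$ of the fractional Korteweg-de Vries equation
\[
\partial_tu+\partial_x\big(-|D|^\alpha u+f(u)\big)=0 .
\]
In any dimension it gives the standing wave $e^{it}Q$ of the Schr\"odinger equation $i\partial_tu-|D|^\alpha u+f(u)=0$. Distant waves interact through their tails, so the construction of multi-solitons requires precise information on these tails, see \cite{EV2}. We call $p$ subcritical if $\frac{p-1}{p+1}<\frac\alpha n$. For $n=1$ and $\alpha<1$, this means $p<p^*(\alpha):=\frac{1+\alpha}{1-\alpha}$.

\subsection{Survey of properties of the solutions}

For subcritical $p$, equation \eqref{eq:main} has a positive radial ground state. It is unique up to translations and comparable to $\langle x\rangle^{-n-\alpha}$, see Felmer-Quaas-Tan \cite{FQT}, Frank-Lenzmann \cite{FL} and Frank-Lenzmann-Silvestre \cite{FLS}. On the line, uniqueness among all positive solutions is known for $p=2$ \cite{AT,FW}. It was recently proved for a range of $(\alpha,p)$ by Jiang-Zeng-Zhou \cite{JZZ}.

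For solutions of arbitrary sign, the most precise description that we know is due to Eychenne and Valet. Set
\begin{equation}\label{eq:kj}
k_j:=(-1)^j\,\frac{2^{j\alpha}\,\Gamma\big(\frac{n+j\alpha}2\big)}{\pi^{n/2}\,\Gamma\big(-\frac{j\alpha}2\big)},\qquad j\geq1.
\end{equation}
Note that $k_1>0$, and that $k_1=\frac1\pi\sin(\frac{\pi\alpha}2)\Gamma(1+\alpha)$ if $n=1$.

\begin{theo}[{\cite[Theorem 3]{EV}}]\label{theo:EV}
Let $n=1$, let $p$ be subcritical, and let $Q\in L^p(\R)$ be a weak solution of \eqref{eq:main} with $|x|^lQ\in L^\infty(\R)$ for some $l>0$. Then $Q$ is continuous and
\[
Q(x)=a_1|x|^{-1-\alpha}+O(|x|^{-b}),\qquad a_1:=k_1\int f(Q),
\]
for some $b>1+\alpha$. If $\alpha>1$, then $Q\in C^{\lfloor p\rfloor+1}$ and this expansion can be differentiated $\lfloor p\rfloor$ times.
\end{theo}

The same paper treats all derivatives when $Q>0$ or $f$ is a polynomial. It gives a second term when $Q>0$, and a third one when $p=3$ and $\alpha>1$. It leaves four points open.
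\begin{itemize}
\item The coefficient $a_1$ might vanish if $Q$ changes sign. Theorem \ref{theo:EV} is then only an upper bound.
\item In general, the derivatives are not described if $\alpha\leq1$, nor beyond the order $\lfloor p\rfloor$.
\item The method is one-dimensional.
\item It is not known whether the ground state is the only bound state on the line.
\end{itemize}

\subsection{Main results}

We settle the first three points, and we answer the last one negatively for $\alpha<1$.

\begin{defi}\label{defi:bound}
A bound state is a real function $Q\in L^\infty(\R^n)$, $Q\not\equiv0$, such that
\[
\limsup_{|x|\to\infty}|Q(x)|<1\qquad\text{and}\qquad\int\Big(Q\,|D|^\alpha\varphi+Q\varphi-f(Q)\varphi\Big)=0\quad\text{for all }\varphi\in\mathcal S(\R^n).
\]
\end{defi}

The strict inequality cannot be relaxed, since the constants $\pm1$ solve \eqref{eq:main}. The non-zero continuous decaying solutions of Theorem \ref{theo:EV} are bound states. So are all non-zero solutions in $H^{\alpha/2}(\R^n)$ when $p$ is subcritical (Lemma \ref{lemm:energy}). The non-linearity $u^p$ with $p$ an integer is also covered: if $p$ is even, its non-zero bounded solutions are positive, by the argument leading to \eqref{eq:integral}.

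For $\mu\in\R$, let $\cP_\mu$ be the space of functions on $\R^n\setminus\{0\}$ which are finite sums
\[
|x|^{-\mu}\sum_{l\geq0}\vartheta_l\Big(\frac x{|x|}\Big)\log^l|x|,\qquad \vartheta_l\in C^\infty(\mathbb S^{n-1}).
\]
Let $I\subset\R$ have finitely many elements below any given bound, and let $u_\mu\in\cP_\mu$ for $\mu\in I$. We write $u\sim\sum_{\mu\in I}u_\mu$ if $u$ is smooth for large $|x|$ and if, for all $N$, all $\varepsilon>0$ and all multi-indices $\beta$,
\begin{equation}\label{eq:sim}
\partial^\beta\Big(u-\sum_{\mu<N}u_\mu\Big)=O\big(|x|^{-N-|\beta|+\varepsilon}\big)\qquad\text{as }|x|\to\infty .
\end{equation}

\begin{theo}\label{theo:line}
Let $n=1$, $\alpha\in(0,2)$, $p>1$, and let $Q$ be a bound state.
\begin{enumerate}
\item (Exact decay) The coefficient $a_1=k_1\int f(Q)=k_1\int Q$ is not zero. With $\delta=\min\{1,\alpha,(p-1)(1+\alpha)\}$, we have for every $j\in\N$:
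\[
\frac{d^j}{dx^j}\Big(Q(x)-\frac{a_1}{|x|^{1+\alpha}}\Big)=O\big(|x|^{-1-\alpha-j-\delta}\big)\qquad\text{as }|x|\to\infty.
\]
\item (Complete expansion) There are polynomials $R_\mu^\pm$ such that, as $x\to\pm\infty$,
\[
Q(x)\sim\sum_\mu\frac{R^\pm_\mu(\log|x|)}{|x|^\mu},\qquad \mu\in1+\alpha+\N+\alpha\N+(p-1)(1+\alpha)\N .
\]
\item (Zeros) $Q$ has a finite and even number of zeros, and $Q'\neq0$ at each of them.
\item (Regularity) $Q\in C^s(\R)$ for all $s<p+\alpha$, and $Q$ is smooth away from its zeros. If $p$ is not an odd integer and $s>p+\alpha$, then $Q$ is not $C^s$ near any of its zeros.
\end{enumerate}
\end{theo}

In higher dimensions the first coefficient may vanish. The next theorem shows that the coefficients cannot all vanish, and identifies the leading term.

\begin{theo}\label{theo:rate}
Let $n\geq1$, $\alpha\in(0,2)$, $p>1$, and let $Q$ be a bound state. There is an integer $m\geq0$ such that the moments $M_\beta=\int y^\beta f(Q(y))\,dy$ converge absolutely for $|\beta|\leq m$, vanish for $|\beta|<m$, and do not all vanish for $|\beta|=m$. Set
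\begin{equation}\label{eq:Phi}
\gamma:=n+\alpha+m,\qquad\Phi(x):=(-1)^mk_1\sum_{|\beta|=m}\frac{M_\beta}{\beta!}\,\partial^\beta|x|^{-n-\alpha}.
\end{equation}
Then $\Phi$ is homogeneous of degree $-\gamma$, it is not identically zero, and
\begin{equation}\label{eq:first}
Q(x)=\Phi(x)+O(|x|^{-\gamma-\delta}),\qquad\delta:=\min\{1,\alpha,(p-1)\gamma\}.
\end{equation}
More precisely, the kernel $k=\cF^{-1}(1+|\xi|^\alpha)^{-1}$ satisfies $k\sim\sum_{j\geq1}k_j|x|^{-n-j\alpha}$, and
\begin{equation}\label{eq:second}
Q(x)=\sum_{m\leq|\beta|<p\gamma-n}\frac{(-1)^{|\beta|}}{\beta!}M_\beta\,\partial^\beta k(x)+f(\Phi(x))+o(|x|^{-p\gamma}).
\end{equation}
\end{theo}

\begin{theo}\label{theo:full}
In the setting of Theorem \ref{theo:rate}, assume that $\Phi$ has no zero on the unit sphere, or that $p$ is an odd integer. Let $\Lambda:=\N+\alpha\N+(p-1)\gamma\N$. Then
\[
Q\sim\sum_{\mu\in\gamma+\Lambda}Q_\mu,\qquad\text{with }Q_\mu\in\cP_\mu\text{ and }Q_\gamma=\Phi .
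\]
\end{theo}

\begin{rema}\leavevmode
\begin{enumerate}
\item The first assumption of Theorem \ref{theo:full} holds if $n=1$, if $Q$ is radial, or if $\int Q\neq0$. In particular it holds for all positive solutions. For even $Q$ on the line, \eqref{eq:second} gives the second and third terms computed in \cite{EV}.
\item Logarithms do occur. If $n=1$, $p=2$ and $\alpha=\frac12$, then $f(Q)$ is equivalent to $f(a_1)|x|^{-3}$. In the proof of Claim \ref{claim:step}, this produces a term $|\xi|^{5/2}\log|\xi|$ in $\widehat Q$, hence a term $|x|^{-7/2}\log|x|$ in $Q$.
\item The identity $m=0$ does not extend to all dimensions. On $\R^2\times\R^2$, with $p$ subcritical, the construction of Bartsch-Willem \cite{BW} gives a solution which is odd under the exchange of the two factors. Its integral is zero.
\end{enumerate}
\end{rema}

One could hope to deduce $a_1\neq0$ from the stronger statement that every bound state on the line has a constant sign. That statement is false.

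\begin{theo}[Excited states on the line]\label{theo:excited}
Let $n=1$, $0<\alpha<1$ and $1<p<p^*(\alpha)$. Equation \eqref{eq:main} has an even, sign-changing bound state $Q\in H^{\alpha/2}(\R)$ in each of the following cases:
\begin{enumerate}
\item $(\alpha,p)$ belongs to a certain open neighbourhood of the curve $\{p=p^*(\alpha),\ 0<\alpha<1\}$;
\item $\alpha\leq\alpha_0$, where $\alpha_0>0$ is an absolute constant.
\end{enumerate}
\end{theo}

\begin{rema}
Case (1) applies to every $\alpha\in(0,1)$, with $p$ close to $p^*(\alpha)$. It also applies to every $p>1$, with $\alpha$ slightly larger than $\frac{p-1}{p+1}$. For instance, the cubic equation has excited states for $\alpha$ slightly larger than $\frac12$. We do not know whether excited states exist on the line for some $\alpha\geq1$. Nor do we obtain an expansion beyond \eqref{eq:second} when $\Phi$ vanishes somewhere on the sphere and $p$ is not an odd integer.
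\end{rema}

\subsection{Ideas of the proof}

As in Bona-Li \cite{BL} and in \cite{EV}, we write the equation as $Q=k\star f(Q)$. Expanding $k(x-y)$ in powers of $y$ shows that the first non-zero moment of $f(Q)$ gives the leading term. The difficulty is to prove that such a moment exists. We estimate the Taylor remainder of order $N$ with a loss $q^N$, where $q$ is as close to $1$ as we wish. The non-linearity absorbs this loss. So if all moments vanish, then $Q$ decays exponentially, and this forces $Q=0$.

To prove that $m=0$ on the line, we use the extension of Caffarelli-Silvestre \cite{CS}. Cabr\'e-Sol\`a-Morales \cite{CSM} and Cabr\'e-Sire \cite{CSi} found a Hamiltonian identity for this extension. They applied the maximum principle to the partial Hamiltonian to obtain a Modica type estimate for layer solutions. We borrow this idea, but we first absorb the linear term of \eqref{eq:main} into the weight. The boundary value of the partial Hamiltonian $\Theta$ then becomes $|Q|^{p+1}/(p+1)$, so that $\Theta>0$ whatever the sign of $Q$. If $m\geq1$, the blow-down of $\Theta$ at infinity takes negative values, which is a contradiction. A barrier for $\Theta$ shows that the zeros of $Q$ are simple.

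For Theorem \ref{theo:excited}, an even sign-changing function needs three bumps in order to send one of its signs to infinity. Two concentric bumps of opposite signs and very different scales cost less energy. Such towers are known in bounded domains \cite{PW,CI}. We turn this comparison into a solution by an inverse power iteration, using the invariance of neighbourhoods of the cones of signed functions, in the spirit of \cite{LS}.

\subsection{Related results}

Upper bounds for equations with non-smooth symbols are proved in \cite{CGR,CN}, and in \cite{DR} for travelling waves of the fractional Schr\"odinger equation. Ria\~no-Roudenko \cite{RR} bound all the derivatives of the ground state in any dimension when $p$ is an integer. These works give no lower bound for sign-changing solutions. The Landis type theorems of R\"uland-Wang \cite{RW} and Kow-Wang \cite{KW} for linear fractional equations exclude decay at exponential or faster rates. Theorem \ref{theo:rate} excludes any decay faster than all powers.

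\subsection{Outline of the paper}

Section \ref{sec:kernel} contains the estimates on $k$. Theorem \ref{theo:rate} is proved in Section \ref{sec:rate}. Section \ref{sec:line} deals with the coefficient $a_1$ and with the zeros. In Section \ref{sec:full} we prove Theorem \ref{theo:full} and complete the proof of Theorem \ref{theo:line}. Theorem \ref{theo:excited} is proved in Section \ref{sec:excited}. The regularity statements are gathered in the Appendix.

\subsection{Notations}

We set $\N=\{0,1,\dots\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $u^\pm=\max(\pm u,0)$ and $\cF u(\xi)=\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. The norm of $L^q$ is $\|\cdot\|_q$. For non-integer $s>0$, $C^s$ is the usual space of bounded H\"older functions. A symbol is a smooth function $b$ such that $|\partial^\beta b(\xi)|\leq C_\beta\langle\xi\rangle^{A-|\beta|}$ for some $A$ and all $\beta$. The letter $C$ stands for various positive constants.

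\section{Asymptotic expansion of the kernel operator}\label{sec:kernel}

We use three classical facts, see \cite{GS} and \cite[Sections 3.2 and 7.1]{Ho}.
\begin{enumerate}
\item[(F1)] The Fourier transform of a symbol is smooth away from the origin, and it decreases rapidly at infinity with all its derivatives.
\item[(F2)] Each element of $\cP_\mu$ extends, by taking finite parts, to a tempered distribution annihilated by a power of $x\cdot\nabla+\mu$. If $\mu<n$, this extension is unique, and it is the locally integrable function itself.
\item[(F3)] The Fourier transform of such a distribution is a distribution of the same kind, with $\mu$ replaced by $n-\mu$.
\end{enumerate}

\begin{claim}\label{claim:transfer}
Let $a\in C^\infty(\R^n\setminus\{0\})$ agree with a symbol for large $|\xi|$. Let $a_d\in\cP_{-d}$, where $d$ runs over a subset of $[0,\infty)$ without finite accumulation point. Assume that for all $N$, $\beta$ and $\varepsilon>0$,
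\[
\partial^\beta\Big(a-\sum_{d<N}a_d\Big)=O(|\xi|^{N-|\beta|-\varepsilon})\qquad\text{as }\xi\to0 .
\]
Then $\cF^{-1}a$ is smooth away from the origin and $\cF^{-1}a\sim\sum_d\cF^{-1}a_d$. Away from the origin, $\cF^{-1}a_d$ belongs to $\cP_{n+d}$, and it vanishes if $a_d$ is a polynomial.
\end{claim}

\begin{proof}
Let $\chi\in C_c^\infty$ be equal to $1$ near $0$, and let $r=a-\sum_{d<N}a_d$. Since $(1-\chi)r$ is a symbol, (F1) applies to it. The function $\chi r$ has compact support and is of class $C^L$ for any integer $L<N$. Hence $\cF^{-1}(\chi r)$ is smooth and all its derivatives are $O(|x|^{-L})$. As $N$ is arbitrary, we conclude with (F2) and (F3).
\end{proof}

\begin{lemm}\label{lemm:kernel}
The kernel $k=\cF^{-1}(1+|\xi|^\alpha)^{-1}$ has the following properties.
\begin{enumerate}
\item $k\sim\sum_{j\geq1}k_j|x|^{-n-j\alpha}$, and $|\partial^\beta k(x)|\leq C_\beta|x|^{-n-\alpha-|\beta|}$ for $|x|\geq1$.
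\item $k>0$, $\int k=1$, and $k(x)=\kappa(|x|)$, where $\kappa$ is the Laplace transform of a positive measure on $(0,\infty)$.
\item $k\in L^t$ if $1\leq t<\infty$ and $n(1-\frac1t)<\alpha$. Convolution with $k$ maps $L^\infty$ to $C^{s'}$ for $s'<\alpha$, and $C^s$ to $C^{s'}$ for $s'<s+\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), apply Claim \ref{claim:transfer} with the terms $(-1)^j|\xi|^{j\alpha}$. For $j\geq1$ and $x\neq0$, their inverse transforms are $k_j|x|^{-n-j\alpha}$.

For (2), we use Kato's formula \cite{Ka}:
\[
\frac1{1+|\xi|^\alpha}=\frac{2\sin(\frac{\pi\alpha}2)}\pi\int_0^\infty\frac{\lambda^{1+\alpha}}{|1+\lambda^\alpha e^{i\pi\alpha/2}|^2}\,\frac{d\lambda}{\lambda^2+|\xi|^2}.
\]
It shows that $k$ is a positive superposition of dilates of $\cF^{-1}(1+|\xi|^2)^{-1}$. This last function equals $\frac12e^{-|x|}$ if $n=1$, and $c_n\int_1^\infty e^{-t|x|}(t^2-1)^{(n-3)/2}dt$ with $c_n>0$ if $n\geq2$. Taking $\xi=0$ gives $\int k=1$.

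For (3), note that by scaling the Littlewood-Paley piece of $k$ at frequency $2^j\geq1$ has $L^t$ norm at most $C2^{-j\alpha+jn(1-1/t)}$. The low frequency part is in $L^1\cap L^\infty$. Both assertions follow.
\end{proof}

We now study the Taylor expansion of $k(x-y)$ in $y$. Its term of degree $j$ is
\[
T_j(x,y):=\frac1{j!}(-y\cdot\nabla)^jk(x).
\]
The point of the next lemma is that the constant does not depend on $N$.

\begin{lemm}\label{lemm:taylor}
For $\tau\in(0,1)$ there is $C_\tau$ such that, for all integers $N\geq1$, all $|x|\geq1$ and all $y\neq x$,
\[
\Big|k(x-y)-\sum_{j<N}T_j(x,y)\Big|\leq\big(C_\tau+k(x-y)\big)\Big(\frac{|y|}{\tau^2|x|}\Big)^N .
\]
\end{lemm}

\begin{proof}
We may assume $y\neq0$. Let $t=|y|/|x|$ and let $\phi$ be the angle between $x$ and $y$. For complex $z$ with $|z|\leq\tau/t$, set
\[
w(z):=|x|\,(1-zte^{i\phi})^{1/2}(1-zte^{-i\phi})^{1/2}.
\]
Then $w(z)=|x-zy|$ for real $z$. If $\Re a>0$ and $\Re b>0$, then $\Re(a^{1/2}b^{1/2})\geq(\Re a\,\Re b)^{1/2}$, because $\cos^2\frac{\phi_1+\phi_2}2\geq\cos\phi_1\cos\phi_2$. Hence $\Re w(z)\geq1-\tau$. By Lemma \ref{lemm:kernel}(2), $\kappa(w(z))$ is holomorphic and bounded by $\kappa(1-\tau)$ on this disc. Its Taylor coefficients are the $T_j(x,y)$, so Cauchy's inequalities give
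\[
|T_j(x,y)|\leq\kappa(1-\tau)\,\tau^j\,(t/\tau^2)^j .
\]
Let $C_\tau=\kappa(1-\tau)/(1-\tau)$. If $t\leq\tau^2$, the series converges to $k(x-y)$, and the sum of the terms $j\geq N$ is at most $C_\tau(t/\tau^2)^N$. If $t>\tau^2$, the sum of the terms $j<N$ obeys the same bound, and $k(x-y)\leq k(x-y)(t/\tau^2)^N$.
\end{proof}

\begin{lemm}\label{lemm:moments}
Let $N>n$ be real and let $|g(y)|\leq C\langle y\rangle^{-N}$. Then, as $|x|\to\infty$,
\[
k\star g(x)=\sum_{|\beta|<N-n}\frac{(-1)^{|\beta|}}{\beta!}\Big(\int y^\beta g\Big)\partial^\beta k(x)+r(x),\qquad r(x)=O(|x|^{-N}).
\]
If moreover $g=h+o(|x|^{-N})$, with $h$ continuous and homogeneous of degree $-N$, then $r=h+o(|x|^{-N})$.
\end{lemm}

\begin{proof}
Let $J$ be the least integer such that $J\geq N-n$. On $\{|y|\leq|x|/2\}$ we replace $k(x-y)$ by $\sum_{j<J}T_j(x,y)$. By Lemma \ref{lemm:kernel}(1), the error is at most
\[
C|x|^{-n-\alpha-J}\int_{|y|\leq|x|/2}|y|^J\langle y\rangle^{-N}dy=O(|x|^{-N-\alpha}\log|x|).
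\]
Extending the integrals of $T_jg$ to $\R^n$ costs $O(|x|^{-N-\alpha})$. The region where $|y|>|x|/2$ and $|x-y|>|x|/4$ also contributes $O(|x|^{-N-\alpha})$. Therefore
\[
r(x)=\int_{|z|\leq|x|/4}k(z)g(x-z)\,dz+o(|x|^{-N}).
\]
Both conclusions follow from $\int k=1$, the second one by dominated convergence.
\end{proof}

\section{Proof of the asymptotic expansion of order 1}\label{sec:rate}

In Sections \ref{sec:rate} to \ref{sec:full}, $Q$ is a bound state and $g:=f(Q)$.

\subsection{A first bound}

For $\psi\in\mathcal S$, the function $k\star\psi$ is a limit of Schwartz functions in $W^{2,1}$, and $|D|^\alpha$ is bounded from $W^{2,1}$ to $L^1$. We may thus take $\varphi=k\star\psi$ in Definition \ref{defi:bound}. This gives
\begin{equation}\label{eq:integral}
Q=k\star g .
\end{equation}
In particular $Q$ is continuous. Choose $\eta<1$ and a ball $B$ outside which $|Q|^{p-1}\leq\eta$. Then $|Q|\leq\eta\,k\star|Q|+C\,k\star1_B$. Iterating, we obtain $|Q|\leq C\,\tilde k\star1_B$, where
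\[
\tilde k=\sum_{j\geq0}\eta^jk^{\star(j+1)}=\cF^{-1}(1-\eta+|\xi|^\alpha)^{-1}
\]
is a multiple of a dilate of $k$. We recover the known bound (compare \cite[Appendix C]{FLS})
\begin{equation}\label{eq:upper}
|Q(x)|\leq C\langle x\rangle^{-n-\alpha}.
\end{equation}
By \eqref{eq:integral}, we also have $\int Q=\int g$.

\begin{claim}\label{claim:nonzero}
If $P\neq0$ is a homogeneous polynomial of degree $m$, then $P(\partial)|x|^{-n-\alpha}$ is not identically zero on $\R^n\setminus\{0\}$.
\end{claim}

\begin{proof}
Otherwise $\cF^{-1}(P(i\xi)|\xi|^\alpha)$ is supported at the origin, and $P(i\xi)|\xi|^\alpha$ is a polynomial. It is homogeneous of degree $m+\alpha$, so $\alpha=1$ and its parity is $(-1)^{m+1}$. But its parity is also that of $P$, namely $(-1)^m$.
\end{proof}

\subsection{The decay has finite order}

\begin{prop}\label{prop:finite}
The number $s_*:=\sup\{s:\langle x\rangle^sQ\in L^\infty\}$ is finite.
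\end{prop}

\begin{proof}
Suppose that $s_*=\infty$. Then all the moments of $g$ vanish. Indeed, if $m$ were the least order of a non-zero moment, Lemmas \ref{lemm:kernel} and \ref{lemm:moments} would give $Q=\Phi+o(|x|^{-\gamma})$ in the notation \eqref{eq:Phi}, and $\Phi\not\equiv0$ by Claim \ref{claim:nonzero}. Consequently $\int T_j(x,y)g(y)\,dy=0$ for all $j$.

Fix $q\in(1,p)$ and let $\tau=q^{-1/2}$. Write $[x]=\max(1,|x|)$ and $A(s)=\sup_x[x]^s|Q(x)|$. By Lemma \ref{lemm:taylor}, for all integers $N\geq1$ and all $|x|\geq1$,
\[
|x|^N|Q(x)|\leq q^N\Big(C_\tau\int|y|^N|g|+\sup_y|y|^N|g|\Big)\leq Cq^N\sup_y\,[y]^{N+n+1}|g(y)| .
\]
For $|x|\leq1$ we simply use $|Q(x)|\leq\|g\|_\infty$. Let $s\geq1$ be real and take $N=\lceil s\rceil$. Since $[y]^{n+2}|Q|^{p-q}$ is bounded, we find
\[
A(s)\leq Cq^s\sup_y\,[y]^{s+n+2}|Q(y)|^p\leq C_1q^sA(s/q)^q,
\]
with $C_1$ independent of $s$. The numbers $b_j=q^{-j}\log A(q^j)$ therefore satisfy
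\[
b_j\leq b_{j-1}+\log q+q^{-j}\log C_1 .
\]
Summing, we get $A(s)\leq(C_0s)^s$ for all $s=q^j$, with $C_0$ independent of $j$. For large $|x|$, choose $s=q^j$ such that $s\leq|x|/(eC_0)<qs$. Then
\[
|Q(x)|\leq(C_0s/|x|)^s\leq e^{-s}\leq e^{-|x|/(eqC_0)} .
\]
Thus $g$ decays exponentially and $\widehat g$ is real analytic. All its derivatives vanish at $0$, so $g=0$. This contradicts $Q\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rate}]
By \eqref{eq:upper} and Proposition \ref{prop:finite}, $n+\alpha\leq s_*<\infty$. Choose $s<s_*$ such that $N:=ps>s_*$, and apply Lemma \ref{lemm:moments} to $g$. If all the moments of order less than $N-n$ vanished, we would have $Q=O(|x|^{-N})$, which contradicts the definition of $s_*$. So there is a least order $m<N-n$ of a non-zero moment, and $Q=O(|x|^{-\min(\gamma,N)})$. Since $N>s_*$, this minimum is $\gamma$.

We may now apply Lemma \ref{lemm:moments} with $N=p\gamma$. Together with Lemma \ref{lemm:kernel}(1), it gives \eqref{eq:first}. By Claim \ref{claim:nonzero}, $\Phi\not\equiv0$. Finally, \eqref{eq:first} implies $g=f(\Phi)+o(|x|^{-p\gamma})$, and the second part of Lemma \ref{lemm:moments} gives \eqref{eq:second}.
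\end{proof}

\section{The first coefficient and the zeros in dimension one}\label{sec:line}

In this section $n=1$. By Lemma \ref{lemm:reg}, $Q'$ is bounded and uniformly continuous. Since $Q$ tends to $0$ at infinity, so does $Q'$.

\subsection{A positive Hamiltonian}

For $y>0$, let
\[
G(x,y):=(x^2+y^2)^{-\frac{1+\alpha}2},\qquad P_y:=c_\alpha y^\alpha G(\cdot,y),\qquad U(\cdot,y):=P_y\star Q,
\]
where $c_\alpha$ is such that $\int P_y=1$. Let $\tilde P_y$ be the same Poisson kernel with $\alpha$ replaced by $2-\alpha$. There is a constant $d_\alpha>0$ such that
\begin{equation}\label{eq:CS}
\dv(y^{1-\alpha}\nabla U)=0,\qquad-y^{1-\alpha}U_y=d_\alpha\,\tilde P_y\star(|D|^\alpha Q)=d_\alpha\,\tilde P_y\star(g-Q),
\end{equation}
see \cite{CS}. The second identity also follows from $(t^\nu K_\nu)'=-t^\nu K_{1-\nu}$, since $\widehat{P_y}(\xi)$ is a constant multiple of $t^\nu K_\nu(t)$ with $\nu=\alpha/2$ and $t=y|\xi|$. We define
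\[
h(y):=1+\frac{d_\alpha}\alpha y^\alpha,\qquad V:=\frac Uh,\qquad\omega(y):=\frac{y^{1-\alpha}h(y)^2}{d_\alpha}.
\]
Since $y^{1-\alpha}h'=d_\alpha$, we deduce from \eqref{eq:CS} that
\begin{equation}\label{eq:V}
\dv(\omega\nabla V)=0,\qquad V_x=\frac{P_y\star Q'}h,\qquad-\omega V_y=h\,\tilde P_y\star(g-Q)+U .
\end{equation}
Hence $V_x$ and $-\omega V_y$ are continuous on $\{y\geq0\}$, with boundary values $Q'$ and $g$. They are bounded for $y\leq1$, and they tend to $0$ as $|x|\to\infty$ for each fixed $y$. Moreover
\begin{equation}\label{eq:Vlarge}
V(\cdot,y)=\zeta(y)\,G(\cdot,y)\star Q,\qquad\zeta(y):=\frac{c_\alpha y^\alpha}{h(y)} .
\end{equation}
As $y\to\infty$, $\zeta$ has a limit $\zeta_\infty>0$ and $\zeta'(y)=O(y^{-1-\alpha})$. Since $Q\in L^1$, it follows that $|\nabla V|+y|\nabla V_x|\leq Cy^{-2-\alpha}$ for $y\geq1$. We can now define
\[
\Theta(x,y):=\frac12\int_y^\infty\omega(t)\big(V_y^2-V_x^2\big)(x,t)\,dt .
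\]

\begin{lemm}\label{lemm:Theta}
The function $\Theta$ is continuous on $\{y\geq0\}$, smooth on $\{y>0\}$, and tends to $0$ at infinity. It satisfies
\begin{gather}
\Theta_x=-\omega V_xV_y,\qquad\Theta_y=\frac\omega2\big(V_x^2-V_y^2\big),\label{eq:grad}\\
\Delta\Theta=\frac{\omega'}\omega|\nabla\Theta|\quad\text{for }y>0,\qquad\Theta(x,0)=\frac{|Q(x)|^{p+1}}{p+1}.\label{eq:Theta}
\end{gather}
Furthermore, $\Theta>0$ on $\{y>0\}$.
\end{lemm}

\begin{proof}
The integrand is bounded by $C(t^{1-\alpha}+t^{\alpha-1})$ for $t\leq1$ and by $Ct^{-3-\alpha}$ for $t\geq1$. Continuity and decay follow by dominated convergence. The equation in \eqref{eq:V} gives
\[
\partial_x\Big(\frac\omega2(V_y^2-V_x^2)\Big)=\partial_y(\omega V_xV_y).
\]
This yields \eqref{eq:grad}, and hence the smoothness of $\Theta$. We integrate the formula for $\Theta_x$ over $[a,b]$ and let $y\to0$, to get $\Theta(b,0)-\Theta(a,0)=\int_a^bf(Q)Q'$. Letting $a\to-\infty$ gives the boundary value.

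By \eqref{eq:grad}, $|\nabla\Theta|=\frac\omega2|\nabla V|^2$. Since $\omega\Delta V=-\omega'V_y$, we also have
\[
\Delta\Theta=-\omega V_y\Delta V+\frac{\omega'}2\big(V_x^2-V_y^2\big)=\frac{\omega'}2|\nabla V|^2 .
\]
This proves \eqref{eq:Theta}.

Thus $\Theta$ solves a linear equation $\Delta\Theta+b\cdot\nabla\Theta=0$, with $b$ locally bounded in $\{y>0\}$. By the strong maximum principle \cite[Theorem 3.5]{GT}, it has no interior minimum unless it is constant. It is non-negative on the boundary, tends to $0$ at infinity, and is not identically zero. Hence it is positive for $y>0$.
\end{proof}

\subsection{Non-vanishing of $a_1$}

\begin{prop}\label{prop:a1}
If $n=1$, the integer $m$ of Theorem \ref{theo:rate} is $0$.
\end{prop}

\begin{proof}
Suppose that $m\geq1$. Since $|Q|\leq C\langle x\rangle^{-1-\alpha-m}$, the function $\widehat Q$ is of class $C^m$. Moreover
\[
\widehat Q(\xi)=\frac{\widehat g(\xi)}{1+|\xi|^\alpha}=c\,\xi^m+o(|\xi|^m)\qquad\text{as }\xi\to0,
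\]
with $c\neq0$. So the moments of $Q$ of order less than $m$ vanish, and the $m$-fold primitives of $Q$ from $-\infty$ and from $+\infty$ coincide. Call this primitive $Z$. Then $|Z|\leq C\langle x\rangle^{-1-\alpha}$ and $\int Z\neq0$.

Let $W:=\partial_x^mG$. It is homogeneous of degree $-\gamma$, and \eqref{eq:Vlarge} becomes $V(\cdot,y)=\zeta(y)\,W(\cdot,y)\star Z$. Therefore $|\nabla V|\leq Cy^{-\gamma-1}$ for $y\geq1$ and, for each $(x,y)$ with $y>0$,
\[
\lim_{R\to\infty}R^{\gamma+1}\nabla V(Rx,Ry)=\zeta_\infty\Big(\int Z\Big)\nabla W(x,y).
\]
Also, $\omega(y)/y^{1+\alpha}$ has a positive limit at infinity. By dominated convergence, $R^{2\gamma-\alpha}\Theta(Rx,Ry)$ converges to a positive multiple of
\[
\Theta_\infty(x,y):=\frac12\int_y^\infty t^{1+\alpha}\big(W_y^2-W_x^2\big)(x,t)\,dt .
\]
Lemma \ref{lemm:Theta} thus implies $\Theta_\infty\geq0$.

We now find a point where $\Theta_\infty<0$. We have $W(x,1)=P(x)(1+x^2)^{-\frac{1+\alpha}2-m}$, where $P$ is a non-zero polynomial of degree at most $m$. All the derivatives of $G(\cdot,1)$ vanish at $\pm\infty$, so Rolle's theorem gives $m$ distinct real zeros of $P$. They must be simple. Let $x_0$ be one of them. At the point $(x_0,1)$ we have $W=0$ and $W_x\neq0$, and Euler's identity gives $W_y=-x_0W_x$.

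A direct computation shows that $\dv(y^{1+\alpha}\nabla G)=0$, so $W$ solves the same equation. Hence \eqref{eq:grad} holds for $\Theta_\infty$, with $(V,\omega)$ replaced by $(W,y^{1+\alpha})$. Since $\Theta_\infty$ is homogeneous of degree $\alpha-2\gamma$, Euler's identity at $(x_0,1)$ reads
\[
(\alpha-2\gamma)\,\Theta_\infty=-x_0W_xW_y+\frac12\big(W_x^2-W_y^2\big)=\frac{1+x_0^2}2\,W_x^2>0 .
\]
As $\alpha-2\gamma<0$, we get $\Theta_\infty(x_0,1)<0$, a contradiction.
\end{proof}

\subsection{Zeros and regularity}

\begin{proof}[Proof of Theorem \ref{theo:line}, (3) and (4)]
By Proposition \ref{prop:a1} and \eqref{eq:first}, there is $R$ such that $Q(x)$ has the sign of $a_1$ for all $|x|\geq R$. Consider the rectangle $[-R,R]\times[0,1]$. By Lemma \ref{lemm:Theta}, $\Theta$ has a positive minimum on the union of its top and its two vertical sides, and $\Theta\geq0$ on the bottom.

Let $\Omega(y):=\int_0^y\omega$. This function solves the equation in \eqref{eq:Theta}. For $\varepsilon>0$ small, $w:=\Theta-\varepsilon\Omega$ is non-negative on the boundary of the rectangle. Inside, it satisfies $|\Delta w|\leq|\omega'/\omega|\,|\nabla w|$. By the maximum principle, $w\geq0$ in the rectangle.

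Let $x_0$ be a zero of $Q$. Then $\Theta(x_0,0)=0$, and \eqref{eq:grad} gives, as $y\to0$,
\[
\varepsilon\,\Omega(y)\leq\Theta(x_0,y)\leq\frac12\int_0^y\omega(t)V_x(x_0,t)^2dt=\Big(\frac12Q'(x_0)^2+o(1)\Big)\Omega(y).
\]
Hence $Q'(x_0)\neq0$. The zeros are thus isolated, finite in number, and $Q$ changes sign at each of them. Their number is even because $Q$ has the same sign at both ends. This proves (3).

The first sentence of (4) is contained in Lemma \ref{lemm:reg}. Suppose that $Q$ is $C^s$ near a zero $x_0$, with $s>p+\alpha$. Then $g=Q+|D|^\alpha Q$ is $C^{s'}$ near $x_0$ for some $s'>p$, so it equals a polynomial up to $o(|x-x_0|^p)$. On the other hand,
\[
g(x)=f(Q'(x_0))\,f(x-x_0)+o(|x-x_0|^p),\qquad Q'(x_0)\neq0 .
\]
This is possible only if $p$ is an odd integer.
\end{proof}

\section{Asymptotic expansion at any order}\label{sec:full}

We return to dimension $n\geq1$, under the assumptions of Theorem \ref{theo:full}. We say that a function has an expansion to order $N$ if \eqref{eq:sim} holds for this $N$, for $\beta=0$ and for all $\varepsilon>0$. The terms $u_\mu$ with $\mu<N$ are then unique. The set $\Lambda$ is stable under addition, and its least positive element is $\delta$.

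\begin{claim}\label{claim:step}
If $g$ has an expansion to order $N>p\gamma$ with exponents in $p\gamma+\Lambda$, then $Q$ has an expansion to order $N$ with exponents in $\gamma+\Lambda$.
\end{claim}

\begin{proof}
Let $g_\mu$ be the terms of the expansion of $g$. Since $\mu\geq p\gamma>n+m$, we can choose a smooth function $h_\mu$, equal to $g_\mu$ for large $|x|$, whose moments of order less than $m$ vanish. The remainder $r=g-\sum_{\mu<N}h_\mu$ is bounded, it is $O(|x|^{-N+\varepsilon})$, and its moments of order less than $m$ vanish. By Lemmas \ref{lemm:moments} and \ref{lemm:kernel}(1), $k\star r$ has an expansion to order $N$ with exponents in $\gamma+\N+\alpha\N$.

It remains to expand $k\star h_\mu$. Let $H$ be an extension of $g_\mu$ as in (F2). Since $h_\mu-H$ has compact support, $\widehat{h_\mu}=\widehat H+b$ with $b$ smooth. By (F2) and (F3), $\widehat H$ is a function in $\cP_{n-\mu}$. Both $\widehat{h_\mu}$ and $\widehat H$ are $O(|\xi|^m)$ at the origin. So the Taylor series of $b$ is $\sum_{i\geq m}b_i$, with $b_i$ a homogeneous polynomial of degree $i$.

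By (F1), $\widehat{h_\mu}$ decreases rapidly at infinity with all its derivatives. Hence Claim \ref{claim:transfer} applies to $a=\widehat{h_\mu}/(1+|\xi|^\alpha)$, with the terms
\[
(-1)^j|\xi|^{j\alpha}\widehat H\qquad\text{and}\qquad(-1)^j|\xi|^{j\alpha}b_i,\qquad j\geq0,\quad i\geq m .
\]
The terms of the second kind with $j=0$ are polynomials and do not contribute. So $k\star h_\mu$ has a complete expansion, with exponents $\mu+j\alpha$ for $j\geq0$, and $n+i+j\alpha$ for $i\geq m$ and $j\geq1$. They all belong to $\gamma+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:full}]
By \eqref{eq:first}, $Q$ has an expansion to order $\gamma+\delta$. Suppose that it has an expansion to order $N\geq\gamma+\delta$ with exponents in $\gamma+\Lambda$. Then $g$ has an expansion to order $N+(p-1)\gamma$ with exponents in $p\gamma+\Lambda$. If $p$ is an odd integer, this is seen by expanding $Q^p$. If $\Phi$ has no zero, we write $Q=\Phi(1+w)$, where $w$ has an expansion to order $N-\gamma$ with exponents in $\Lambda\setminus\{0\}$, and we apply Taylor's formula to $g=f(\Phi)(1+w)^p$. By Claim \ref{claim:step}, $Q$ then has an expansion to order $N+(p-1)\gamma$. By induction, it has an expansion to every order.

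We turn to the derivatives. Fix $\beta$, let $r_N=Q-\sum_{\mu<N}Q_\mu$, and let $B=B(x,1)$ with $|x|$ large. If $\Phi$ has no zero, then $|Q|\geq c|x|^{-\gamma}$ for large $|x|$. In both cases, Lemma \ref{lemm:reg}(3) gives $\|r_N\|_{C^{2|\beta|}(B)}\leq C_N|x|^L$, where $L$ does not depend on $N$. By interpolation,
\[
|\partial^\beta r_N(x)|\leq C\|r_N\|_{L^\infty(B)}^{1/2}\|r_N\|_{C^{2|\beta|}(B)}^{1/2}\leq C_N|x|^{(L+1-N)/2}.
\]
Given $N_0$, we choose $N$ so large that the right-hand side is $O(|x|^{-N_0-|\beta|})$. The terms $\partial^\beta Q_\mu$ with $N_0\leq\mu<N$ are $O(|x|^{-N_0-|\beta|+\varepsilon})$. This proves \eqref{eq:sim} at the order $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:line}, (1) and (2)]
By Proposition \ref{prop:a1}, $\gamma=1+\alpha$ and $\Phi=a_1|x|^{-1-\alpha}$ with $a_1\neq0$. Theorem \ref{theo:full} applies and gives (2). By \eqref{eq:first}, the term $Q_{\gamma+\delta}$ contains no logarithm. Differentiating the expansion then gives (1).
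\end{proof}

\section{Existence of excited states}\label{sec:excited}

In this section $n=1$, $0<\alpha<1$ and $1<p<p^*(\alpha)$. We set
\[
\mathcal D(u):=\big\||D|^{\alpha/2}u\big\|_2^2,\qquad\|u\|_H^2:=\mathcal D(u)+\|u\|_2^2,\qquad S:=\inf_{u\neq0}\frac{\|u\|_H^2}{\|u\|_{p+1}^2}>0 .
\]
By duality, convolution with $k$ maps $L^{(p+1)/p}$ to $H^{\alpha/2}$, and
\begin{equation}\label{eq:dual}
\|k\star v\|_{p+1}\leq S^{-1}\|v\|_{(p+1)/p}.
\end{equation}

\subsection{A criterion}

\begin{prop}\label{prop:criterion}
Suppose that there is a two-dimensional space $E\subset H^{\alpha/2}(\R)$ of even functions such that
\[
\bar\lambda:=\max_{u\in E\setminus\{0\}}\frac{\|u\|_H^2}{\|u\|_{p+1}^2}<3^{\frac{p-1}{p+1}}S .
\]
Then \eqref{eq:main} has an even sign-changing bound state in $H^{\alpha/2}(\R)$.
\end{prop}

\begin{proof}
\emph{Step 1: the iteration.} Let $\Sigma$ be the set of even $u\in H^{\alpha/2}$ with $\|u\|_{p+1}=1$. For $u\in\Sigma$, set
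\[
\lambda(u):=\|k\star f(u)\|_{p+1}^{-1},\qquad Tu:=\lambda(u)\,k\star f(u).
\]
The map $T:\Sigma\to\Sigma$ is continuous and odd. We have $\langle Tu,u\rangle_H=\lambda(u)$, and H\"older's inequality gives $\|Tu\|_H^2=\lambda(u)\int f(u)\,Tu\leq\lambda(u)$. Expanding $\|u-Tu\|_H^2$, we obtain
\begin{equation}\label{eq:descent}
S\leq\|Tu\|_H^2\leq\lambda(u)\leq\|u\|_H^2,\qquad\|u-Tu\|_H^2\leq\|u\|_H^2-\|Tu\|_H^2 .
\end{equation}

\emph{Step 2: an orbit which keeps both signs.} Let
\[
\nu^\pm(u):=\int(u^\pm)^{p+1},\qquad\nu_0:=(S/\bar\lambda)^{\frac{p+1}{p-1}} .
\]
Then $\nu^++\nu^-=1$ on $\Sigma$, and $\nu_0>\frac13$ by assumption. Since $k>0$, we have $(Tu)^\pm\leq\lambda(u)\,k\star(u^\pm)^p$. If $\|u\|_H^2\leq\bar\lambda$, then \eqref{eq:dual} and \eqref{eq:descent} give
\begin{equation}\label{eq:cone}
\nu^\pm(Tu)\leq\nu^\pm(u)\,\big(\nu^\pm(u)/\nu_0\big)^{p-1}.
\end{equation}
Let $O^\pm$ be the set of $u\in E\cap\Sigma$ such that $\nu^\pm(T^ju)<\nu_0$ for some $j$. These two sets are open in $E\cap\Sigma$, and $O^-=-O^+$. By \eqref{eq:cone}, $\nu^\pm(T^ju)\to0$ for $u\in O^\pm$, so they are disjoint. As $E\cap\Sigma$ is connected, it contains a point $u_0$ which lies in neither of them. The iterates $u_j=T^ju_0$ satisfy
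\[
\nu_0\leq\nu^\pm(u_j)\leq1-\nu_0\qquad\text{for all }j .
\]

\emph{Step 3: the limit.} By \eqref{eq:descent}, $(u_j)$ is bounded in $H^{\alpha/2}$ and $\|u_{j+1}-u_j\|_H\to0$. Along a subsequence, $u_j\to u$ weakly in $H^{\alpha/2}$ and strongly in $L^{p+1}_{\rm loc}$, $\lambda(u_j)\to\lambda\in[S,\bar\lambda]$, and $\nu^+(u_j)\to\nu\in[\nu_0,1-\nu_0]$. The limit $u$ is even and satisfies $u=\lambda\,k\star f(u)$.

Suppose that $u^+=0$, and let $v_j=(u_j^+)^p$. Since $u_{j+1}\leq\bar\lambda\,k\star v_j$, we have
\[
\nu=\lim\int v_ju_j=\lim\int v_ju_{j+1}\leq\bar\lambda\,\liminf\int v_j\,(k\star v_j).
\]
Fix $R>0$. In $L^{(p+1)/p}$ we have $v_j=v_j1_{\{x>R\}}+v_j1_{\{x<-R\}}+o(1)$. By parity, the norm of each of the two pieces tends to $(\nu/2)^{p/(p+1)}$. We bound the two diagonal terms by \eqref{eq:dual}. By Young's inequality, the cross terms are at most $2\|k1_{\{|x|>2R\}}\|_{(p+1)/2}$, which tends to $0$ as $R\to\infty$. Therefore
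\[
\nu\leq\frac{2\bar\lambda}S\Big(\frac\nu2\Big)^{\frac{2p}{p+1}},\qquad\text{that is,}\qquad\nu\geq2\nu_0 .
\]
Since $\nu\leq1-\nu_0$, this contradicts $\nu_0>\frac13$. Hence $u^+\neq0$, and in the same way $u^-\neq0$. The function $Q=\lambda^{1/(p-1)}u$ solves \eqref{eq:main}, and it is a bound state by Lemma \ref{lemm:energy}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:excited}}

Let $q=\frac2{1-\alpha}$ and $\theta=\frac{p-1}{\alpha(p+1)}\in(0,1)$. The sharp Sobolev inequality of Lieb \cite{Li} reads
\[
\mathcal D(u)\geq S_*\|u\|_q^2,\qquad S_*=(2\pi)^\alpha\,\frac{\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{1-\alpha}2)},
\]
and it has an even optimizer. By H\"older's inequality, $\|u\|_{p+1}^2\leq\|u\|_2^{2(1-\theta)}(\mathcal D(u)/S_*)^\theta$. The inequality of arithmetic and geometric means then gives
\[
S\geq c_\theta S_*^\theta,\qquad c_\theta:=\theta^{-\theta}(1-\theta)^{-(1-\theta)}.
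\]
On the other hand, if $\ell^\alpha=\theta/(1-\theta)$, then
\[
\frac{\|u(\ell\,\cdot)\|_H^2}{\|u(\ell\,\cdot)\|_{p+1}^2}=c_\theta\,\frac{\theta\,\mathcal D(u)+(1-\theta)\|u\|_2^2}{\|u\|_{p+1}^2}.
\]
By Proposition \ref{prop:criterion}, it is therefore enough to find a two-dimensional space $E$ of even functions in $C_c^\infty(\R)$ such that
\begin{equation}\label{eq:goal}
\theta\,\mathcal D(u)+(1-\theta)\|u\|_2^2<(3^\alpha S_*)^\theta\|u\|_{p+1}^2\qquad\text{for all }u\in E\setminus\{0\}.
\end{equation}

\medskip
\textbf{First case: near the critical curve.} Fix $\alpha\in(0,1)$. The space $C_c^\infty(\R\setminus\{0\})$ is dense in $\dot H^{\alpha/2}(\R)$. So it contains an even $\phi$ with $\|\phi\|_q=1$ and $\mathcal D(\phi)<(3/2)^\alpha S_*$. Let $\phi_\varepsilon=\varepsilon^{-1/q}\phi(\cdot/\varepsilon)$, and let $E$ be the span of $\phi$ and $\phi_\varepsilon$. For small $\varepsilon$, the two supports are disjoint and $\|\widehat{\phi_\varepsilon}\|_\infty=O(\varepsilon^{1-1/q})$. Hence, for $u=a\phi+b\phi_\varepsilon$,
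\[
\mathcal D(u)=(a^2+b^2)\big(\mathcal D(\phi)+o(1)\big),\qquad\|u\|_q^2=(|a|^q+|b|^q)^{2/q}\geq2^{-\alpha}(a^2+b^2),
\]
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $(a,b)$. For $\varepsilon$ small and fixed, we get $\mathcal D(u)<3^\alpha S_*\|u\|_q^2$ on $E\setminus\{0\}$. This is \eqref{eq:goal} for $p=p^*(\alpha)$, where $\theta=1$. Both sides of \eqref{eq:goal} are continuous in $(\alpha,p,u)$, and the unit circle of $E$ is compact. So \eqref{eq:goal} holds in a neighbourhood of $(\alpha,p^*(\alpha))$.

\medskip
\textbf{Second case: small $\alpha$.} Let $\|u\|_2=1$. The logarithm of the left-hand side of \eqref{eq:goal} is at most $\theta(\mathcal D(u)-1)$. By Jensen's inequality, $\log\|u\|_{p+1}^2\geq\alpha\theta\int u^2\log u^2$. So \eqref{eq:goal} holds for all $p\in(1,p^*(\alpha))$ at once if
\begin{equation}\label{eq:goal2}
\frac{\mathcal D(u)-1}\alpha-\int u^2\log u^2<\log3+\frac{\log S_*}\alpha\qquad\text{for all }u\in E\text{ with }\|u\|_2=1 .
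\end{equation}
As $\alpha\to0$, the quotient $\alpha^{-1}\log S_*$ tends to $B_0:=\log(2\pi)+\frac{\Gamma'}\Gamma(\frac12)$. The left-hand side converges, uniformly on the unit circle of $E$, to
\[
\cB(u):=\frac1{2\pi}\int\log|\xi|\,|\widehat u(\xi)|^2d\xi-\int u^2\log u^2 .
\]
(This is the functional of Beckner's logarithmic Sobolev inequality \cite{Be}.) It suffices to find $E$ such that $\cB<\log3+B_0$ on its unit circle.

For $\phi_0=\pi^{-1/4}e^{-x^2/2}$ we have $\cB(\phi_0)=\frac12\big(\frac{\Gamma'}\Gamma(\frac12)+1+\log\pi\big)$. With Euler's constant $\gamma_E$, we have $\frac{\Gamma'}\Gamma(\frac12)=-\gamma_E-2\log2$, and so
\[
\cB(\phi_0)-B_0=\tfrac12(1+\gamma_E-\log\pi)=0.216\ldots<\log\tfrac32 .
\]
We cut off $\phi_0$ near $0$ and near infinity. The cut-off functions converge to $\phi_0$ in $L^1\cap H^{1/4}$, and their entropies converge by dominated convergence. After normalization, we obtain an even $\phi\in C_c^\infty(\R\setminus\{0\})$ with $\|\phi\|_2=1$ and $\cB(\phi)<B_0+\log\frac32$.

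Let $\phi_\varepsilon=\varepsilon^{-1/2}\phi(\cdot/\varepsilon)$, and let $E$ be the span of $\phi$ and $\phi_\varepsilon$. For small $\varepsilon$ the supports are disjoint, $\cB(\phi_\varepsilon)=\cB(\phi)$ and $\|\widehat{\phi_\varepsilon}\|_\infty=O(\varepsilon^{1/2})$. For $a^2+b^2=1$, we deduce that
\[
\cB(a\phi+b\phi_\varepsilon)=\cB(\phi)-a^2\log a^2-b^2\log b^2+O(\varepsilon^{1/2})\leq\cB(\phi)+\log2+O(\varepsilon^{1/2}).
\]
For $\varepsilon$ small and fixed, this is less than $\log3+B_0$. Hence \eqref{eq:goal2} holds for all small $\alpha$, and Theorem \ref{theo:excited} is proved. \qed

\appendix

\section{Regularity results}

The arguments of this appendix are standard, see for instance \cite{FQT,FL}.

\begin{lemm}\label{lemm:energy}
If $p$ is subcritical, every non-zero weak solution $Q\in H^{\alpha/2}(\R^n)$ of \eqref{eq:main} is a bound state.
\end{lemm}

\begin{proof}
We have $Q\in L^{p+1}$ and $Q=k\star f(Q)$. Suppose that $Q\in L^r$ with $p+1\leq r<\infty$. By Young's inequality and Lemma \ref{lemm:kernel}(3), $Q\in L^{r_1}$ for every finite $r_1\geq r$ such that $\frac1{r_1}>\frac pr-\frac\alpha n$. Moreover
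\[
\frac1r-\Big(\frac pr-\frac\alpha n\Big)\geq\frac\alpha n-\frac{p-1}{p+1}>0 .
\]
After finitely many steps we reach an exponent $r$ with $\frac pr<\frac\alpha n$. Then $f(Q)$ and $k$ belong to dual reflexive Lebesgue spaces. So $Q$ is continuous and tends to $0$ at infinity.
\end{proof}

\begin{lemm}\label{lemm:reg}
Let $Q$ be a bound state on $\R^n$.
\begin{enumerate}
\item $Q\in C^s(\R^n)$ for all $s<p+\alpha$.
\item $Q$ is smooth on $\{Q\neq0\}$, and on $\R^n$ if $p$ is an odd integer.
\item Assume that $p$ is an odd integer, or that $|Q(x)|\geq c|x|^{-\gamma}$ for large $|x|$, with $c>0$. Then for every $s$ there are $C$ and $L$ such that $\|Q\|_{C^s(B(x,1))}\leq C|x|^L$ for large $|x|$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:integral} and Lemma \ref{lemm:kernel}(3), $Q\in C^s$ for $s<\alpha$. If $Q\in C^s$ with $s<p$ not an integer, then $f(Q)\in C^s$, because $f$ is locally Lipschitz and locally $C^s$. Hence $Q\in C^{s'}$ for all $s'<s+\alpha$. Iterating gives (1).

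Let $B'\Subset B$ be concentric balls, and let $\chi\in C_c^\infty(B)$ be equal to $1$ near $\overline{B'}$. We write $Q=k\star(\chi g)+k\star((1-\chi)g)$, with $g=f(Q)$. The derivatives of $k$ are integrable away from the origin, so all the derivatives of the second term are bounded on $B'$. Therefore, for non-integer $s$ and $s'<s+\alpha$,
\begin{equation}\label{eq:local}
\|Q\|_{C^{s'}(B')}\leq C\big(1+\|g\|_{C^s(B)}\big),
\end{equation}
where $C$ does not depend on the centre of the balls. Since $f$ is smooth away from $0$, and everywhere if $p$ is an odd integer, iterating \eqref{eq:local} gives (2).

Under the assumption of (3), consider a ball $B$ of radius at most $2$ centred at a large $x$. On the range of $Q|_B$, each derivative of $f$ is bounded by a power of $|x|$. The chain rule then gives
\[
\|g\|_{C^s(B)}\leq C|x|^L\big(1+\|Q\|_{C^s(B)}\big)^L
\]
for some $L=L(s)$. Starting from (1), we apply \eqref{eq:local} finitely many times, with radii decreasing from $2$ to $1$. This proves (3).
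\end{proof}

\end{document}
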